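\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{claim}[lem]{Claim}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\gl}[1]{\langle #1\rangle}

\begin{document}
\title{On the zero defect conjecture and the growth of the defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blondin Mass\'e, Brlek, Garon, and Labb\'e conjectured that the palindromic defect of an aperiodic fixed point of a primitive morphism is zero or infinite. This is known to be false as stated. We prove that a stronger dichotomy holds for all aperiodic uniformly recurrent morphic words, provided that invertible recodings commuting with reversal are allowed: either the word can be recoded into a word of defect zero, or the defect of its prefix of length $n$ grows linearly. In the first case this defect is bounded or of order $\log n$. For marked morphisms no recoding is needed, which completes the proof of the conjecture for this class. On the other hand, the conjecture fails for an automorphism of a free group, and every positive integer is the defect of an aperiodic fixed point of a primitive injective uniform ternary morphism.
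\end{abstract}

\maketitle

\section{Introduction}

By an observation of Droubay, Justin, and Pirillo~\cite{DJP}, a finite word $w$ has at most $|w|+1$ palindromic factors. Brlek, Hamel, Nivat, and Reutenauer~\cite{BHNR} called the number of missing palindromes the defect $D(w)$. For an infinite word $\uu$, let $D_\uu(n)$ be the defect of the prefix of length $n$, and let $D(\uu)=\sup_n D_\uu(n)$. Words of defect zero are called rich. Brlek and Reutenauer~\cite{BR} conjectured that if the language of $\uu$ is closed under reversal, then
\begin{equation}\label{eq:BR}
2D(\uu)=\sum_{n=0}^{+\infty}T_\uu(n),
\end{equation}
where $T_\uu(n)=\CC_\uu(n+1)-\CC_\uu(n)+2-\PP_\uu(n+1)-\PP_\uu(n)$, and $\CC_\uu$ and $\PP_\uu$ are the factor and palindromic complexities. Balkov\'a, Pelantov\'a, and Starosta proved~\eqref{eq:BR} for uniformly recurrent words in~\cite{BPS2} and in general in~\cite{BPS3}.

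The identity does not tell us which values the defect takes for words generated by morphisms, nor how the series may diverge. The first of these questions is the subject of the Zero Defect Conjecture of Blondin Mass\'e, Brlek, Garon, and Labb\'e~\cite{BBGL}: an aperiodic fixed point of a primitive morphism should have defect $0$ or $+\infty$. Counterexamples were found by Bucci and Vaslet~\cite{BV} and by Ba\v si\'c~\cite{Ba}. Labb\'e, Pelantov\'a, and Starosta~\cite{LPS} proved the conjecture for binary morphisms and, under an additional assumption, for marked morphisms. They also noted that the example of Bucci and Vaslet is a morphic image of a binary word, and asked for counterexamples of another kind. Pelantov\'a and Starosta~\cite{PS} asked whether the additional assumption is needed, and suggested that some refinement of the conjecture may be true in general.

The closest structural results concern words whose defect is already known to be finite. Such a word, if uniformly recurrent, is a morphic image of a rich word~\cite{BPS1}. Harju, Vesti, and Zamboni~\cite{HVZ} showed that for a primitive morphic word this rich word can be taken to be a fixed point.

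We prove a refinement of the conjecture that holds for every aperiodic uniformly recurrent morphic word $\uu$. Call two words mirror equivalent if their subshifts are isomorphic by a map commuting with reversal. Our main result, Theorem~\ref{thm:main}, states that
\begin{center}
\emph{either $\uu$ is mirror equivalent to a rich word, or $D_\uu(n)=\Theta(n)$,}
\end{center}
and that in the first case $D_\uu(n)$ is bounded or $\Theta(\log n)$. Thus the weak condition $\liminf D_\uu(n)/n=0$ already forces $\uu$ to be a recoding of a rich word, and the series in~\eqref{eq:BR} can diverge at only two rates. The proof rests on a characterization of the recodings of rich words among all aperiodic uniformly recurrent words of linear complexity (Theorem~\ref{thm:general}).

We then turn to the original conjecture. For every primitive marked morphism, the defect of an aperiodic fixed point is zero or grows linearly (Theorem~\ref{thm:marked}), so the additional assumption of~\cite{LPS} can be dropped. Injectivity does not suffice, and neither does invertibility in the free group (Theorems~\ref{thm:invertible} and~\ref{thm:uniform}). The last section lists some open problems.

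\section{Preliminaries}

Words are taken over finite alphabets. We write $\epsilon$ for the empty word, $\overline w$ for the reversal of $w$, and $[w]=\{w,\overline w\}$. If $w=xpy$ with $|x|=|y|$, then $p$ is a \emph{central factor} of $w$. The \emph{language} $\LL(\uu)$ of $\uu=u_0u_1\cdots$ is the set of its finite factors. It contains $\CC_\uu(n)$ words of length $n$, of which $\PP_\uu(n)$ are palindromes. A factor $w$ is \emph{right special} if $wa\in\LL(\uu)$ for at least two letters $a$. \emph{Left special} factors are defined symmetrically, and a \emph{bispecial} factor has both properties.

A \emph{complete return word} of a nonempty factor $w$ is a factor $c$ with exactly two occurrences of $w$, one as a prefix and one as a suffix. If $c=rw$, then $r$ is a \emph{return word} of $w$. The word $\uu$ is \emph{uniformly recurrent} if each factor occurs infinitely often and with bounded gaps. It is \emph{aperiodic} if it is not eventually periodic, and \emph{palindromic} if it contains infinitely many palindromes. The language of a uniformly recurrent palindromic word is closed under reversal.

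For a uniformly recurrent word $\uu$, the \emph{subshift} $X_\uu$ is the set of all $x=(x_i)_{i\in\mathbb Z}$ whose factors lie in $\LL(\uu)$. We put $(Sx)_i=x_{i+1}$ and $\overline x_i=x_{-i}$. Each point of $X_\uu$ contains each factor of $\uu$ with bounded gaps. In particular, if $\uu$ is aperiodic, then no point is periodic on a half-line.

A position of a word is a \emph{lacuna} if no palindrome has its first occurrence ending there. Equivalently, the longest palindromic suffix of the prefix ending there occurs more than once in this prefix. The defect is the number of lacunas~\cite{DJP}, and factors of rich words are rich. We call a nonempty palindromic factor of $\uu$ \emph{good} if all its complete return words are palindromes, and \emph{bad} otherwise. A word is rich if and only if it has no bad palindrome~\cite{GJWZ}.

\begin{thm}[\cite{GJWZ,BPS1}, see also \cite{BPS2}]\label{thm:finite}
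For a uniformly recurrent palindromic word $\uu$, the following are equivalent.
\begin{enumerate}
\item $D(\uu)$ is finite.
\item There are only finitely many bad palindromes.
\item In each sufficiently long factor, the longest palindromic suffix occurs only once.
\item $T_\uu(n)=0$ for all sufficiently large $n$.
\end{enumerate}
\end{thm}

Our lower bounds use the following variant of the count of oddities in~\cite{GJWZ}.

\begin{lem}\label{lem:bad}
The defect of a finite word $w$ is at least the number of palindromes that have a non-palindromic complete return word in $w$.
\end{lem}

\begin{proof}
Given such a palindrome $p$, take the shortest prefix of $w$ ending in a non-palindromic complete return word $c$ of $p$. Let $s$ be the longest palindromic suffix of this prefix. If $|s|>|p|$, then $s$ begins and ends with $p$. So $c$ is a proper suffix of $s$ and $\overline c$ is a proper prefix of $s$, against the choice of the prefix. Hence $s=p$, and the prefix ends in a lacuna which determines $p$.
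\end{proof}

\begin{de}
Let $\uu$ be uniformly recurrent with language closed under reversal. A nonempty palindrome $p\in\LL(\uu)$ is \emph{$K$-forced} if it is the central factor of exactly one factor of length $|p|+2K$. In that case, for $0\le j\le K$, we write $p^{(j)}$ for the unique factor of length $|p|+2j$ with central factor $p$.
\end{de}

By uniqueness, each $p^{(j)}$ is a palindrome.

\begin{lem}\label{lem:forced}
If $p$ is $K$-forced, then $p^{(0)},\dots,p^{(K)}$ are all good or all bad. If $\uu$ is aperiodic, then for each nonempty palindromic factor $p$ there is a largest $j$ such that $p$ is $j$-forced, and $p^{(j)}$ is bispecial.
\end{lem}

\begin{proof}
Write $p^{(j)}=\overline ypy$. In each point of $X_\uu$, the occurrences of $p$ and $p^{(j)}$ have the same centres. So the complete return words of $p^{(j)}$ are the words $\overline ycy$, where $c$ is a complete return word of $p$. This proves the first statement.

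If $p$ were $j$-forced for all $j$, then one occurrence of $p$ would determine the whole point, and two occurrences would make it periodic. For the largest $j$, the palindrome $p^{(j)}$ is left or right special, and hence both.
\end{proof}

Finally, we recall the graphs behind $T_\uu$ (compare~\cite{BMP,BDGZ}). For a finite or infinite word $\mathbf w$, the graph $G_n(\mathbf w)$ has a vertex $[s]$ for each factor $s$ of length $n$. It has an edge $[e]$ for each non-palindromic factor $e$ of length $n+1$, joining the classes of the prefix and the suffix of $e$ of length $n$. For a palindrome $e$ these two classes coincide. Thus sliding a window of length $n$ along $\mathbf w$ shows that the graph is connected.

Suppose that $\LL(\uu)$ is closed under reversal. Then $G_n(\uu)$ has $V_n=\frac12(\CC_\uu(n)+\PP_\uu(n))$ vertices and $E_n=\frac12(\CC_\uu(n+1)-\PP_\uu(n+1))$ edges, so
\begin{equation}\label{eq:cycles}
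T_\uu(n)=2(E_n-V_n+1).
\end{equation}
In particular $T_\uu(n)\ge0$, with equality exactly when $G_n(\uu)$ is a tree.

\section{Zero defect conjecture and mirror equivalence}

A morphism $\varphi$ is \emph{primitive} if, for some $k$, every letter occurs in $\varphi^k(a)$ for every letter $a$.

\begin{conj}[Zero Defect Conjecture \cite{BBGL}]\label{conj}
If $\uu$ is an aperiodic fixed point of a primitive morphism, then $D(\uu)=0$ or $D(\uu)=+\infty$.
\end{conj}

We shall study the defect up to the following relation.

\begin{de}
Two uniformly recurrent words $\uu$ and $\vv$ are \emph{mirror equivalent} if their languages are closed under reversal and there is a homeomorphism $F\colon X_\uu\to X_\vv$ with $F(Sx)=SF(x)$ and $F(\overline x)=\overline{F(x)}$ for all $x$.
\end{de}

By the Curtis--Hedlund--Lyndon theorem (see~\cite{LM}), $F$ and $F^{-1}$ are given by \emph{local rules} $f$ and $g$ of a common radius $r$; that is, $F(x)_i=f(x_{i-r}\cdots x_{i+r})$, and similarly for $g$. Applied to all windows of a finite factor, each rule shortens it by $2r$ and commutes with reversal. Conversely, a local rule with $f(\overline w)=f(w)$ that is injective on $X_\uu$ defines a mirror equivalence between $\uu$ and $f(\uu)$. Mirror equivalence preserves aperiodicity and palindromicity.

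\begin{thm}\label{thm:general}
Let $\uu$ be an aperiodic, uniformly recurrent, palindromic word with $\liminf\CC_\uu(n)/n<+\infty$. Then $\uu$ is mirror equivalent to a rich word if and only if it has the following property:
\begin{itemize}
\item[$(\ast)$] for some $K$, every $K$-forced palindrome of length at least $K$ is good.
\end{itemize}
\end{thm}

Property $(\ast)$ allows a long palindrome to be bad only shortly before its extensions branch. The main step of the proof is a recoding that merges successive branchings into one. This removes all long bad palindromes, and a second recoding removes the short ones.

To make this precise, call a left-infinite word a \emph{special ray} of $\uu$ if all its finite suffixes are right special factors. We say that $\uu$ is \emph{flat} if there are no special rays $\rho$ and $\rho z$ with $z$ a nonempty finite word. In the four claims below, $\uu$ is aperiodic, uniformly recurrent, and palindromic.

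\begin{claim}\label{cl:invariant}
Property $(\ast)$ is invariant under mirror equivalence.
\end{claim}

\begin{proof}
Let $\uu$ have $(\ast)$ with constant $K$, and let $\vv,F,f,g,r$ be as above. Take a $(K+2r)$-forced palindrome $q$ of $\vv$ of length at least $K+2r$. Then $p=g(q^{(2r)})$ is a palindrome with $f(p)=q$.

If $p$ occurs in $x\in X_\uu$, then $q$ occurs in $F(x)$ with the same centre. If $q$ occurs in $F(x)$, then so does $q^{(K+2r)}$, and $g(q^{(K+2r)})$ occurs in $x$ with the same centre. The last word has length $|p|+2K$ and central factor $p$. Thus $p$ is $K$-forced, hence good, and $p$ and $q$ occur with the same centres. Every complete return word of $q$ is therefore the image under $f$ of a complete return word of $p$, so it is a palindrome.
\end{proof}

The next construction is a symmetric version of state splitting~\cite{LM}.

\begin{claim}\label{cl:flatten}
If $\liminf\CC_\uu(n)/n<+\infty$, then $\uu$ has finitely many special rays and is mirror equivalent to a flat word.
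\end{claim}

\begin{proof}
There are at most $\CC_\uu(n+1)-\CC_\uu(n)$ right special factors of length $n$, and this difference is bounded along a subsequence. So the number of special rays is finite.

Call two points \emph{asymptotic} if they agree on some half-line $(-\infty,t]$. For distinct points, the largest such $t$ is their \emph{branching time}. Their common part up to that time is a special ray, and by compactness every special ray arises in this way. Hence a word is flat as soon as each asymptotic class of its subshift has at most one branching time.

Within one class of $X_\uu$, different branching times give different special rays, because no point is periodic on a half-line. So each class has finitely many branching times and is finite. A special ray determines its class up to a shift. Hence, up to shifts, there are finitely many classes $A_1,\dots,A_s$ with more than one point. We shift each $A_i$ so that its least branching time is $0$, and denote by $\rho_i$ the common restriction of its points to $(-\infty,0]$. Choose $m$ such that the points of each $A_i$ are pairwise different on $[1,m]$.

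For $0<j<m$, deleting the last $j$ letters of $\rho_i$ does not give any $\rho_l$. Indeed, otherwise $A_l=S^{-j}A_i$, and this class has least branching time $j$. Choose $R$ so large that these finitely many differences are all visible in the last $2R+1$ letters. For $x\in X_\uu$ put
\[
\alpha(x)=\begin{cases}
x_{-R}\cdots x_{R+m}&\text{if $x_{-R}\cdots x_R$ is a suffix of some $\rho_l$,}\\
x_{-R}\cdots x_{R}&\text{otherwise,}
\end{cases}
\]
and define
\[
F(x)_j=\bigl\{\alpha(S^jx),\ \alpha(\overline{S^jx})\bigr\}.
\]
This is a local rule invariant under reversal. Both words in $F(x)_j$ have $x_j$ as their $(R+1)$-st letter, so $F$ is injective. Thus $F$ is a mirror equivalence, and it maps asymptotic classes onto asymptotic classes.

Let $x\ne y$ belong to $A_i$ and let $j\le-R$. The word $\alpha(\overline{S^jx})$ depends only on coordinates up to $j+R\le0$, so it equals $\alpha(\overline{S^jy})$. If $j\le-R-m$, then $\alpha(S^jx)=\alpha(S^jy)$ for the same reason. If $-R-m<j<-R$, then by the choice of $R$ the second case in the definition of $\alpha$ applies, and again $\alpha(S^jx)=\alpha(S^jy)$. If $j=-R$, then the first case applies, and $\alpha(S^jx)\ne\alpha(S^jy)$ by the choice of $m$. So $F(x)$ and $F(y)$ have branching time $-R-1$, whichever $x$ and $y$ we chose.
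\end{proof}

\begin{claim}\label{cl:flatfinite}
If $\uu$ is flat and has property $(\ast)$, then $D(\uu)$ is finite.
\end{claim}

\begin{proof}
Let $K$ be the constant in $(\ast)$. There is an $N\ge K$ such that $w$ and $wz$ are never both right special when $|w|\ge N$ and $1\le|z|\le K$. Otherwise, a limit of such pairs with $z$ fixed would give special rays $\rho$ and $\rho z$.

By Theorem~\ref{thm:finite}, it suffices to show that each palindrome $p$ of length at least $N+2K$ is good. By Lemma~\ref{lem:forced}, we may assume that $p$ is bispecial. If $p=\overline zwz$ with $1\le|z|\le K$, then $wz$ is right special, so $w$ is not. Being a palindrome, $w$ is not left special either. It follows that the central factor of $p$ of length $|p|-2K$ is $K$-forced. It is good by $(\ast)$, and so $p$ is good by Lemma~\ref{lem:forced}.
\end{proof}

\begin{claim}\label{cl:rich}
If $D(\uu)$ is finite, then $\uu$ is mirror equivalent to a rich word.
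\end{claim}

\begin{proof}
Choose an odd $n$ so large that statement (3) of Theorem~\ref{thm:finite} holds for all factors of length at least $n$, and that no factor of length $n$ has period $2$. Every palindrome of length at least $n$ is then good. For $|w|=n$ put $f(w)=[w]$. As $[w]$ determines the middle letter of $w$, the word $\vv=f(\uu)$ is mirror equivalent to $\uu$. We prove two statements about factors $c$ of $\uu$.

\smallskip
(a) \emph{If $f(c)$ is a complete return word of a letter $[w]$, then $c$ is a palindrome.}
Let $s$ be the longest palindromic suffix of $c$. If $|s|\le n$, then $s$ occurs in both $w$ and $\overline w$, hence twice in $c$, which is impossible. So $|s|>n$. Since $s$ begins with $w$ or $\overline w$, we get $s=c$.

\smallskip
(b) \emph{If $q=f(c)$ is a palindrome and $|q|\ge2$, then $c$ is a palindrome, and it is determined by $q$.}
Note first that if $a,b$ are letters and both $wa$ and $bw$ are palindromes, then $w$ has period $2$. This cannot happen for a factor $w$ of length $n$.

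If $q=[w][w]$, then $c$ is a palindrome by (a). It has the form $wa$ or $bw$. Each form allows at most one palindrome, and the two forms do not both occur, so $c$ is determined. We also see that $[w][w][w]$ is not a factor of $\vv$. Hence, if $|q|=3$, then (a) applies again. The middle window of $c$ is then a palindrome, determined by its class.

For $|q|\ge3$ we may now assume by induction that $c=ac'b$, where $a,b$ are letters and $c'$ is a palindrome determined by $q$. Let $s$ be the prefix of $c'$ of length $n-1$. The first and last letters of $q$ are $[as]=[\overline sb]$. Counting letters shows that $a=b$ and that $a$ is determined by $q$. This proves (b).

\smallskip
The letters of $\vv$ are good by (a). By (b), the occurrences of a longer palindrome of $\vv$ are exactly the occurrences of a single palindrome of $\uu$ of length greater than $n$. The latter is good, hence so is the former. Thus $\vv$ is rich.
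\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Rich words have property $(\ast)$, so it is necessary by Claim~\ref{cl:invariant}. Conversely, let $\uu$ have $(\ast)$. By Claims~\ref{cl:flatten} and~\ref{cl:invariant}, it is mirror equivalent to a flat word with property $(\ast)$. That word has finite defect by Claim~\ref{cl:flatfinite}, and Claim~\ref{cl:rich} applies to it.
\end{proof}

\section{Zero defect conjecture holds up to mirror equivalence}

A word is \emph{morphic} if it is a letter-to-letter image of an infinite word $\lim_k\varphi^k(a)$, where $\varphi$ is a morphism and $\varphi(a)$ begins with the letter $a$. Fixed points of primitive morphisms are uniformly recurrent morphic words. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\uu$ be an aperiodic uniformly recurrent morphic word.
\begin{enumerate}
\item If $\uu$ is mirror equivalent to a rich word, then $D_\uu(n)$ is bounded or $D_\uu(n)=\Theta(\log n)$.
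\item Otherwise $D_\uu(n)=\Theta(n)$.
\end{enumerate}
\end{thm}

We need two known facts. For a nonempty prefix $w$ of $\uu$, write $\uu$ as a product of return words of $w$ and number these in the order of their first appearance. The resulting sequence of numbers is the \emph{derived word} of $w$.

\begin{thm}[\cite{Du1,Du2,DHS}]\label{thm:durand}
Let $\uu$ be an aperiodic uniformly recurrent morphic word.
\begin{enumerate}
\item The prefixes of $\uu$ have only finitely many different derived words.
\item There is an integer $L$ such that, for all $n\ge1$, we have $\CC_\uu(n)\le Ln$, each factor of length $Ln$ contains all factors of length $n$, and each return word of a factor of length $n$ has length between $n/L$ and $Ln$.
\end{enumerate}
\end{thm}

Until the proof of Theorem~\ref{thm:main}, we fix such a word $\uu$ and its constant $L$, and we assume that $\uu$ is palindromic.

\begin{prop}\label{prop:upper}
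If $\uu$ is mirror equivalent to a rich word, then $D_\uu(n)=O(\log n)$.
\end{prop}

\begin{proof}
We first show that there are $O(\log n)$ bispecial factors of length at most $n$. Given $N\ge1$, choose $m\in[N,2N)$ with $\CC_\uu(m+1)-\CC_\uu(m)\le2L$. There are at most $2L$ left special and at most $2L$ right special factors of length $m$. Each occurs at most $4L^2+1$ times in the prefix of length $4LN$. A bispecial factor with length in $(2N,4N]$ occurs in this prefix, and it begins and ends with such occurrences. So the number of these bispecial factors is bounded independently of $N$, as required.

Let $F$ be the equivalence, with local rules $f,g$ of radius $r$. Take $x\in X_\uu$ with $x_0x_1\cdots=\uu$ and put $y=F(x)$. The rich word $y_0\cdots y_{n-1}$ has $n-O(1)$ palindromic factors longer than $2r$, and $g$ maps them to palindromic factors of $u_0\cdots u_{n-1}$. Each preimage of a palindrome $p$ has the form $f(p')$, where $p'$ is a factor of length $|p|+4r$ with central factor $p$. So the number of preimages is bounded, and it is at most one if $p$ is $2r$-forced. By Lemma~\ref{lem:forced} and the first paragraph, only $O(\log n)$ palindromes of length at most $n$ are not $2r$-forced. Hence $u_0\cdots u_{n-1}$ has $n-O(\log n)$ palindromic factors.
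\end{proof}

For the lower bounds, let $\beta(n)$ be the number of bad palindromes of length at most $n$. Their complete return words have length at most $(L+1)n$, so Lemma~\ref{lem:bad} gives
\begin{equation}\label{eq:beta}
D_\uu\bigl(L(L+1)n\bigr)\ge\beta(n).
\end{equation}
We shall carry bad palindromes from one scale to another by means of return words of palindromes. These were combined with Theorem~\ref{thm:durand} in~\cite{HVZ} for words of finite defect. Here we must also record how reversal permutes the complete return words, and which of them share a prefix.

Let $q$ be a nonempty palindromic factor. We regard the set $\RR_q$ of its complete return words as an alphabet. For a word $z=c_1\cdots c_k$ over $\RR_q$, let $\gl z_q$ be obtained by writing $c_1,\dots,c_k$ so that consecutive words overlap in $q$, and let $\gl\epsilon_q=q$. Put
\[
\MM_q=\{z:\gl z_q\in\LL(\uu)\},\qquad \tilde z=\overline{c_k}\cdots\overline{c_1}.
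\]
The map $z\mapsto\gl z_q$ is a bijection from $\MM_q$ onto the set of factors that begin and end with $q$. The reversal of $\gl z_q$ is $\gl{\tilde z}_q$, and the occurrences of $\gl z_q$ in $\gl{z'}_q$ correspond to those of $z$ in $z'$. For a word $y$, let $B_q(y)$ be the set of all $c\in\RR_q$ that have $qy$ as a proper prefix. Let $\FF_q$ be the family of all nonempty sets $B_q(y)$.

\begin{de}
The \emph{type} of $q$ consists of the alphabet $\RR_q$, the language $\MM_q$, the involution $z\mapsto\tilde z$, and the family $\FF_q$, considered up to a renaming of the letters.
\end{de}

\begin{lem}\label{lem:types}
There are finitely many types.
\end{lem}

\begin{proof}
All elements of $\RR_q$ occur in the prefix of length $L(L+1)|q|$, in which $q$ occurs at most $L^2(L+1)+1$ times. So the size of $\RR_q$ is bounded, and it suffices to show that there are finitely many languages $\MM_q$ up to renaming.

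Let $w$ be the shortest prefix of $\uu$ ending with $q$; then $|w|\le L|q|$. For each complete return word $ws$ of $w$, we have $qs=\gl z_q$ for some $z$ with $|z|\le L|s|/|q|\le L^3$. These words $z$ define a morphism $h$ on the alphabet of the derived word $\mathbf d$ of $w$, and $\MM_q$ is the language of $h(\mathbf d)$. There are finitely many possibilities for $\mathbf d$ and for $h$.
\end{proof}

\begin{lem}\label{lem:sequence}
There are a constant $M$ and palindromes $q_0,q_1,\dots$ with the following properties.
\begin{enumerate}
\item $q_0$ is a letter and $q_{k+1}=\gl{z_k}_{q_k}$, where $z_k$ is nonempty and, after a renaming of letters, depends only on the type of $q_k$.
\item $|q_k|<|q_{k+1}|\le M|q_k|$.
\item The sequence of the types of $q_k$ is eventually periodic.
\end{enumerate}
\end{lem}

\begin{proof}
A long palindrome contains $q$ at least twice, and its part from the first to the last occurrence of $q$ is a palindrome. So for a representative of each type we can fix a nonempty word $z=\tilde z$ in its language. This defines the sequence, and (2) follows from Lemma~\ref{lem:types} and Theorem~\ref{thm:durand}.

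For (3), it suffices to check that the type of $q'=\gl z_q$ is determined by $z$ and the type of $q$. The complete return words of $q'$ are the words $\gl c_q$, where $c$ is a complete return word of $z$ in $\MM_q$. Overlapping them in $q'$ amounts to overlapping the words $c$ in $z$. This determines $\RR_{q'}$, $\MM_{q'}$, and the involution.

A proper prefix of $\gl c_q$ that begins with $q'$ has the form $\gl{zs}_q\,y$, where $q$ occurs only once in $qy$. Such a word is a proper prefix of $\gl{c'}_q$ exactly when $c'$ begins with $zsb$ for some $b\in B_q(y)$. So $\FF_{q'}$ consists of the nonempty sets
\[
\{c': c'\text{ begins with $zsb$ for some }b\in B\},
\]
where $s$ is a word over $\RR_q$ and $B\in\FF_q$. It is therefore determined as well.
\end{proof}

\begin{prop}\label{prop:linear}
If $\uu$ does not have property $(\ast)$, then $D_\uu(n)=\Theta(n)$.
\end{prop}

\begin{proof}
Choose a term $q$ of the sequence $(q_k)$ whose type recurs along an arithmetic progression of indices. Put $K=2L|q|$, and let $p$ be a bad $K$-forced palindrome of length at least $K$. It contains $q$, and $q$ occurs with gaps at most $L|q|$. So at least two of the palindromes $p^{(j)}$, $j\le K$, end with $q$. Two consecutive ones have the form $\gl z_q$ and $\gl{\tilde bzb}_q$ with $b\in\RR_q$ and $z\neq\epsilon$. By Lemma~\ref{lem:forced}, the following statements hold in $\MM_q$:
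\begin{itemize}
\item $z=\tilde z$, and $\tilde bzb$ is the only extension of $z$ by one letter on each side;
\item $z$ has a complete return word $c$ with $c\ne\tilde c$.
\end{itemize}
They concern only the type. Hence, for each $q_k$ of the same type as $q$, the palindrome $P=\gl z_{q_k}$ is bad and $J$-forced, where $J$ is the length of the return word of $q_k$ corresponding to $b$. We have $J\ge|q_k|/L$. By Lemma~\ref{lem:forced}, the palindromes $P^{(0)},\dots,P^{(J)}$ are all bad. Their lengths are at most $C|q_k|$, where $C=1+L(|z|+2)$ does not depend on $k$. Thus
\[
\beta(C|q_k|)\ge|q_k|/L
\]
along an arithmetic progression of indices $k$. The corresponding lengths $|q_k|$ tend to infinity with bounded consecutive ratios, so $\beta(n)=\Omega(n)$. We conclude by~\eqref{eq:beta} and the trivial bound $D_\uu(n)\le n$.
\end{proof}

\begin{prop}\label{prop:log}
If $D(\uu)$ is infinite, then $D_\uu(n)=\Omega(\log n)$.
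\end{prop}

\begin{proof}
Call an index $k$ \emph{active} if some bad palindrome contains $q_k$ but not $q_{k+1}$. We show that this depends only on the type of $q=q_k$.

A palindromic factor containing $q$ has the form $p=\overline y\,\gl z_q\,y$, where $z=\tilde z$ and $q$ occurs once in $qy$. Put $B=B_q(y)$ and $Z=\{\tilde bzb':b,b'\in B\}$. When a point of $X_\uu$ is decomposed over $\RR_q$, the occurrences of $p$ correspond to the occurrences of the words of $Z$. Conversely, each pair $z=\tilde z$, $B\in\FF_q$ for which $Z$ meets $\MM_q$ comes from such a palindrome. Now $p$ contains $q_{k+1}$ if and only if $z$ contains $z_k$. Also, $p$ is bad if and only if $\MM_q$ contains a word $b_1cb_2$, with letters $b_1,b_2$ and $c\ne\tilde c$, in which words of $Z$ occur exactly twice, as a prefix and as a suffix. All these conditions concern only the type.

By Theorem~\ref{thm:finite} there are infinitely many bad palindromes. A factor that does not contain $q_{k}$ is shorter than $L|q_{k}|\le LM^{k}$. Hence infinitely many indices are active, and by Lemma~\ref{lem:sequence} they include an infinite arithmetic progression. Each active $k$ gives a bad palindrome shorter than $LM^{k+1}$. These palindromes are distinct, because $q_k$ is a factor of $q_{k+1}$. So $\beta(n)=\Omega(\log n)$, and~\eqref{eq:beta} applies.
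\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\uu$ is not palindromic, then $D_\uu(n)=n-O(1)$, and $\uu$ is not mirror equivalent to a rich word. Let $\uu$ be palindromic. Statement (1) follows from Propositions~\ref{prop:upper} and~\ref{prop:log}. If $\uu$ is not mirror equivalent to a rich word, then $(\ast)$ fails by Theorem~\ref{thm:general}, and Proposition~\ref{prop:linear} gives (2).
\end{proof}

The theorem also describes the Brlek--Reutenauer series.

\begin{coro}
Let $\uu$ be an aperiodic uniformly recurrent morphic word with language closed under reversal. Then $\sum_{m<n}T_\uu(m)$ is bounded or $\Theta(\log n)$ if $\uu$ is mirror equivalent to a rich word, and it is $\Theta(n)$ otherwise.
\end{coro}

\begin{proof}
We use a telescoping sum as in~\cite{BR}. Let $w$ be a prefix of $\uu$. Let $\gamma_m(w)$ be the cyclomatic number of $G_m(w)$, that is, the number of edges minus the number of vertices plus one. The edges of $G_m(w)$ are the non-palindromic vertices of $G_{m+1}(w)$, so $\sum_{m=0}^{|w|}\gamma_m(w)=D(w)$. The last term of this sum is zero. By~\eqref{eq:cycles} we have $2\gamma_m(w)\le T_\uu(m)$, with equality if $w$ contains all factors of length $m+1$. Therefore
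\[
2D_\uu(n)\le\sum_{m<n}T_\uu(m)\le2D_\uu(Ln).\qedhere
\]
\end{proof}

\section{Zero defect conjecture holds for marked morphisms}

Two morphisms $\varphi$ and $\psi$ are \emph{conjugate} if, possibly after exchanging them, there is a word $s$ with $\varphi(a)s=s\psi(a)$ for all letters $a$. Conjugate primitive morphisms generate the same language. A morphism is \emph{marked} if it has a conjugate whose images of letters begin with distinct letters, and a conjugate whose images of letters end with distinct letters. It is \emph{stationary} if it has no conjugate other than itself.

\begin{thm}\label{thm:marked}
Let $\uu$ be an aperiodic fixed point of a primitive marked morphism $\varphi$. Then $D(\uu)=0$ or $D_\uu(n)=\Theta(n)$.
\end{thm}

Every binary primitive morphism with an aperiodic fixed point is marked~\cite{LPS}, so the theorem also strengthens the known binary case. We use two published results.

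\begin{prop}[\cite{LPS,LP}]\label{prop:known}
Let $\uu$ be a fixed point of a primitive marked morphism $\varphi$.
\begin{enumerate}
\item If $D(\uu)$ is finite and $\varphi$ is not stationary, then $D(\uu)=0$.
\item If $\uu$ is palindromic and $\varphi(a)$ begins and ends with $a$ for each letter $a$, then each $\varphi(a)$ is a palindrome.
\end{enumerate}
\end{prop}

The next lemma treats the case that remained open.

\begin{lem}\label{lem:parity}
Let $\LL(\uu)$ be closed under reversal and let $N$ be odd. Suppose that $k\ge3$ words $s_1,\dots,s_k$ of length $N$ begin with distinct letters, and that $\overline{s_i}s_{i+1}\in\LL(\uu)$ for all $i$ modulo $k$. Then $T_\uu(N)>0$.
\end{lem}

\begin{proof}
Let $a_i$ be the first letter of $s_i$. Call a word of length $N+1$ \emph{tagged} if its central factor of length two is $a_1a_2$ or $a_2a_1$. A tagged word is not a palindrome, and its reversal is tagged.

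The windows of $\overline{s_i}s_{i+1}$ give a walk from $[s_i]$ to $[s_{i+1}]$ in $G_N(\uu)$, and together these walks form a closed walk. The number of tagged steps in the $i$-th walk is the number of occurrences of $a_1a_2$ and $a_2a_1$ in $\overline{h_i}h_{i+1}$, where $h_i$ is the prefix of $s_i$ of length $(N+1)/2$. In the sum over $i$, the occurrences inside $h_i$ pair off with those inside $\overline{h_i}$. Exactly one of the junctions $a_ia_{i+1}$ contributes. So the closed walk has an odd number of tagged steps. In a tree, a closed walk uses each edge an even number of times. Hence $G_N(\uu)$ is not a tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Suppose that $D_\uu(n)$ is not $\Theta(n)$. By Theorems~\ref{thm:main} and~\ref{thm:general}, the word $\uu$ is palindromic and has property $(\ast)$.

We first show that $\uu$ is flat. Let $\psi$ be a conjugate of $\varphi$ whose images begin with distinct letters. It maps right special factors to right special factors, and hence special rays to special rays. If $\rho$ and $\rho z$ were special rays with $z\ne\epsilon$, then so would be $\psi^j(\rho)$ and $\psi^j(\rho)\psi^j(z)$ for all $j$. There are finitely many pairs of special rays, and by aperiodicity each pair determines the word by which its members differ. This contradicts $|\psi^j(z)|\to+\infty$. So $\uu$ is flat, and $D(\uu)$ is finite by Claim~\ref{cl:flatfinite}. In particular, $T_\uu(N)=0$ for all large $N$.

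By Proposition~\ref{prop:known}(1), we may assume that $\varphi$ is stationary. The first and the last letters of its images then define permutations of the alphabet. Passing to a power and using Proposition~\ref{prop:known}(2), we may assume that each $\varphi(a)$ is a palindrome beginning with $a$.

We now use the extension graphs of~\cite{LPS}. If a factor $w$ is not a palindrome, $\Gamma(w)$ is the bipartite graph on the left and the right extensions of $w$, with one edge for each factor $awb$, where $a,b$ are letters. If $w$ is a palindrome, $\Gamma(w)$ is the graph on the right extensions of $w$, with an edge $\{a,b\}$ whenever $a\ne b$ and $awb\in\LL(\uu)$. In both cases the edges of $\Gamma(w)$ correspond bijectively to the edges $[awb]$ of $G_{|w|+1}(\uu)$. A cycle of $\Gamma(w)$ gives a closed walk without repeated edges there, so it implies $T_\uu(|w|+1)>0$.

Suppose that $\Gamma(w)$ has a cycle. The word $\varphi(w)$ is a palindrome exactly when $w$ is, and $awb\in\LL(\uu)$ implies $a\varphi(w)b\in\LL(\uu)$. So each $\Gamma(\varphi^j(w))$ has a cycle, which is possible only for $w=\epsilon$. Let $a_1,\dots,a_k$ be a cycle of $\Gamma(\epsilon)$. Given an odd $N$, take for $s_i$ the prefix of length $N$ of $\varphi^j(a_i)$, with $j$ large. Then $\overline{s_i}s_{i+1}$ is a factor of $\varphi^j(a_ia_{i+1})$. Lemma~\ref{lem:parity} gives $T_\uu(N)>0$ for all odd $N$, a contradiction.

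Thus each $\Gamma(w)$ is a forest and has fewer edges than vertices. Summing over the classes $[w]$ with $|w|=n$, we get
\[
E_{n+1}\le\CC_\uu(n+1)-V_n=V_{n+1}+E_n-V_n.
\]
By~\eqref{eq:cycles} this means $T_\uu(n+1)\le T_\uu(n)$. Since $T_\uu(0)=0$, all terms of the series in~\eqref{eq:BR} vanish, and $D(\uu)=0$.
\end{proof}

\section{Zero defect conjecture fails for injective morphisms}

The morphism $a\mapsto aabcacba$, $b\mapsto aa$, $c\mapsto a$ of Bucci and Vaslet is not injective, and its fixed point is a morphic image of a binary word. We show that the recoding in Theorem~\ref{thm:main} is needed even without such degeneracy. At the end of the section we show that logarithmic growth occurs.

\begin{thm}\label{thm:invertible}
The primitive morphism
\[
\varphi\colon\quad a\mapsto ad,\quad b\mapsto adbacabdad,\quad c\mapsto bacaacabd,\quad d\mapsto adbdad
\]
is an automorphism of the free group on $a,b,c,d$. Its fixed point $\uu$ is aperiodic, is not a morphic image of any word over three letters, and satisfies $0<D(\uu)<+\infty$.
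\end{thm}

\begin{proof}
We have $\varphi=\psi\tau\theta$, where
\begin{gather*}
\psi\colon c\mapsto aca,\qquad\qquad \theta\colon b\mapsto aba,\ d\mapsto ada,\\
\tau\colon a\mapsto ad,\ b\mapsto bcbd,\ c\mapsto bccbd,\ d\mapsto bd,
\end{gather*}
and letters not shown are fixed. Thus $\uu=\psi(\vv)$, where $\vv$ is the fixed point of the primitive morphism $\tau\theta\psi$. The latter is conjugate to $\tau\lambda^2$, where $\lambda(a)=a$ and $\lambda(x)=ax$ for $x\ne a$.

Consider Rauzy induction starting from the symmetric permutation with rows $abcd$ and $dcba$. The path with successive winners $d,b,c,b,d,d$ is a loop. Its steps give the substitutions
\[
a\mapsto ad,\quad d\mapsto bd,\quad b\mapsto bc,\quad c\mapsto bc,\quad b\mapsto bd,\quad c\mapsto cd,
\]
whose product, written in this order, is $\tau$. Likewise the loop with winners $a,a,a$ gives $\lambda$. A Rauzy loop with a primitive substitution defines a self-similar interval exchange satisfying Keane's condition, and the substitution generates the language of its natural coding~\cite{Ra,Ve}. For the symmetric permutation such codings are rich~\cite{BMP,BDGZ}. So $\vv$ is rich, and $\uu$ is palindromic.

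The morphisms $\psi,\tau,\theta$ are products of Nielsen transformations, so $\varphi$ is an automorphism. Its incidence matrix has the irreducible characteristic polynomial $t^4-8t^3+16t^2-8t+1$. Hence the four letter frequencies of $\uu$ are linearly independent over $\mathbb Q$. This excludes both eventual periodicity and being a morphic image of a word over three letters.

It remains to find the bad palindromes of $\uu$. The factors of length two of $\vv$ are $ad$, $da$, $bd$, $db$, $bc$, $cb$, and $cc$. The word $\uu$ is cut into the blocks $a,b,aca,d$, with a cut between two adjacent letters exactly when neither is $c$. Let $p\ne a$ be a nonempty palindromic factor. If $p$ begins with $c$, it is $1$-forced and $p^{(1)}=apa$. If $p$ begins with $ab$ or $aa$, it is $2$-forced and $p^{(2)}=acpca$. To prove that $p$ is good, we may therefore assume by Lemma~\ref{lem:forced} that it begins with $b$, $d$, $ad$, or $ac$. Then each occurrence of $p$ begins and ends at a cut. So $p=\psi(p')$ for a palindrome $p'$ of $\vv$, and the complete return words of $p$ are the images of those of $p'$. They are palindromes.

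The letter $a$ is bad, since $adba\in\LL(\uu)$. Thus $\uu$ has exactly one bad palindrome, and Theorem~\ref{thm:finite} completes the proof.
\end{proof}

The remaining examples use one lemma. For a palindrome $r$ and a word $y=y_0\cdots y_{n-1}$, put $\Psi_r(y)=ry_0ry_1r\cdots y_{n-1}r$. We use the same notation for infinite $y$. The \emph{critical blocks} of $\Psi_r(y)$ are the initial $r$ and those blocks $y_ir$ in which $y_i$ is the first occurrence of its letter in $y$.

\begin{lem}\label{lem:blocks}
Let $|r|\ge2$, and suppose that $r$ occurs exactly twice in $r\xi r$ for each letter $\xi$ of $y$.
\begin{enumerate}
\item If $y$ is rich, then all lacunas of $\Psi_r(y)$ lie in critical blocks.
\item If $y$ is infinite, $\Psi_r(y)=\eta y$ for a letter $\eta$, and the critical blocks contain no lacuna, then $y$ is rich and aperiodic.
\end{enumerate}
\end{lem}

\begin{proof}
By assumption, $r$ occurs in $\Psi_r(y)$ exactly at the multiples of $m=|r|+1$.

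(1) Let $\xi=y_i$ occur earlier in $y$. The longest palindromic suffix of $y_0\cdots y_i$ occurs there only once, so it has the form $\xi p\xi$. As $s$ runs through the prefixes of $r$, the palindromes $\overline s\xi\Psi_r(p)\xi s$ end at all positions of the block $y_ir$. An earlier occurrence of one of them would give an earlier occurrence of $\xi p\xi$ in $y$.

(2) If a prefix $y'$ of $y$ is rich, then so is $\Psi_r(y')$ by (1), and deleting its first letter gives a longer rich prefix of $y$. So $y$ is rich. If $y$ had a least eventual period $\ell$, then $m$ would divide $\ell$, and $\ell/m$ would be a smaller eventual period.
\end{proof}

\begin{thm}\label{thm:uniform}
For each integer $d\ge1$ there is a primitive injective morphism on three letters, with images of equal length, that has an aperiodic fixed point of defect $d$.
\end{thm}

\begin{proof}
Let $e_d,e_{d-1},\dots,e_1$ be alternately $cb$ and $bc$, starting with $e_d=cb$. Put
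\[
t=a^{d+1}e_d\,a^de_{d-1}\cdots a^2e_1,\qquad r=t\,a\,\overline t,
\]
and define
\[
\psi\colon 0\mapsto ra,\ 1\mapsto rc,\qquad\qquad\theta\colon a\mapsto000,\ b\mapsto101,\ c\mapsto010.
\]
The morphism $\varphi=\psi\theta$ is primitive. Its three images are distinct and have equal length, so it is injective. Its fixed point is $\uu=\psi(\vv)$, where $\vv=\theta(\uu)$ is the fixed point of $\theta\psi$. Thus $\uu=\Psi_r(\vv')$, where $\vv'$ is $\vv$ with $0,1$ renamed $a,c$. Also $0\vv=\Psi_R(\vv)$, where
\[
R=0\theta(r)0=0^{g_d}B0^{g_{d-1}}B\cdots B0^{g_0}B\cdots B0^{g_{d-1}}B0^{g_d},\qquad B=10101.
\]
Here $g_j\in\{3j+3,3j+5\}$, so $g_0<g_1<\dots<g_d$. The central run of $r$, taken with its two neighbouring letters, occurs in $rar$ and $rcr$ only at the centres of the two copies of $r$. The same holds for $R$ in $R0R$ and $R1R$. So Lemma~\ref{lem:blocks} applies to both palindromes.

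We examine the three critical blocks of $\uu$. In the initial $r$, each position of $a^{d+1}cb$ ends a new palindrome. At the following $d$ positions the longest palindromic suffixes are $a,\dots,a^d$, so these positions are lacunas. For $j=d-1,\dots,1$, the positions of $e_ja^j$ end palindromes centred in the preceding run $a^{j+1}$. The positions of $\overline t$ end palindromes centred at the middle letter of $r$. All these palindromes are new, since each contains the first maximal run of some length together with both its neighbours.

The second critical block is $ar$, immediately after the initial $r$. It gives $a^{d+2},\dots,a^{2d+3}$ and then the longer central factors of $rar$, all of them new. The third critical block is $cr$. It gives $ca^{d+1}c$ and then the central factors of $rcr$ around the first occurrence of $aca$, again all new. So the critical blocks of $\uu$ contain exactly $d$ lacunas.

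The critical blocks of $\Psi_R(\vv)$ are treated in the same way, with runs of zeros in place of runs of $a$ and $B$ in place of $e_j$. There are two differences. The first $B$ gives the new palindromes $1$, $010$, $101$, $01010$, $10101$, and the run after it gives the new palindromes $0^iB0^i$. The block $1R$ gives $10^{g_d}1$, then $010^{g_d}10$, and then the central factors of $R1R$ around the first occurrence of $00100$. So these blocks contain no lacuna.

By Lemma~\ref{lem:blocks}(2), $\vv$ is rich and aperiodic. Hence $\uu$ is aperiodic, and $D(\uu)=d$ by Lemma~\ref{lem:blocks}(1).
\end{proof}

Our last example uses the mechanism by which a morphic image of a rich word acquires infinite defect in~\cite{BPS1}.

\begin{prop}
Let $s=aabccbaa$. The fixed point $\uu$ of the primitive morphism
\[
\varphi\colon\quad a\mapsto s\,eae,\quad b\mapsto s\,bbb,\quad c\mapsto s\,ece,\quad e\mapsto s\,bbb
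\]
satisfies $D_\uu(n)=\Theta(\log n)$.
\end{prop}

\begin{proof}
Let $\vv$ be obtained from $\uu$ by replacing $e$ with $b$. Then $\uu=\varphi(\vv)$ and $b\vv=\Psi_r(\vv)$ for the rich palindrome $r=bsb$. The factor $cc$ occurs only at the centres of the copies of $r$, so Lemma~\ref{lem:blocks} applies. The first letters of the critical blocks $ar$, $br$, $cr$ end the new palindromes $aba$, $bb$, $cbaabc$. Their other letters end palindromes centred at the first occurrences of $bab$, $bbb$, $bcb$. So $\vv$ is rich and aperiodic. We recover $\uu$ from $\vv$ by replacing each $bab$ with $eae$ and each $bcb$ with $ece$. Hence the two words are mirror equivalent, and by Theorem~\ref{thm:main} it remains to show that $D(\uu)=+\infty$.

Put $w_0=\epsilon$ and $w_{k+1}=\Psi_r(w_k)$. For letters $\xi,\eta$, we have $\xi w_{k+1}\eta\in\LL(\vv)$ if and only if $\xi w_k\eta\in\LL(\vv)$. So $aw_ka$ and $cw_kc$ are factors of $\vv$, while $aw_kc$ and $cw_ka$ are not. The occurrences of the palindrome $p_k=e\,\varphi(w_k)\,s\,e$ in $\uu$ correspond to those of the words $\xi w_k\eta$ in $\vv$ with $\xi,\eta\in\{a,c\}$. Thus the extensions of $p_k$ by one letter on each side are exactly $ap_ka$ and $cp_kc$. Both occur infinitely often, so some complete return word of $p_k$ begins with $p_ka$ and ends with $cp_k$. Every $p_k$ is therefore bad, and $D(\uu)=+\infty$ by Theorem~\ref{thm:finite}.
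\end{proof}

\section{Open problems}

The assumption on the complexity in Theorem~\ref{thm:general} was used only to ensure that there are finitely many special rays.

\medskip
\noindent{\bf Problem 1}: Characterize the uniformly recurrent words of arbitrary complexity that are mirror equivalent to rich words.

\medskip
Both bounds in Theorem~\ref{thm:main} depend on uniform recurrence.

\medskip
\noindent{\bf Problem 2}: Determine the possible orders of growth of $D_\uu(n)$ for arbitrary morphic words.

\medskip
The morphism of Theorem~\ref{thm:invertible} uses four letters, and the ternary morphisms of Theorem~\ref{thm:uniform} have singular incidence matrices.

\medskip
\noindent{\bf Problem 3}: Does Conjecture~\ref{conj} hold for automorphisms of the free group of rank three?

\end{document}
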